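\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RSet}{\mathtt{R}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{\textbf{Constrained Submodular Maximization via Random Supergradients}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many algorithms for constrained submodular maximization begin by approximately solving the multilinear relaxation. Buchbinder and Feldman (2016) showed that this can be done within a factor of $0.385$ for every non-negative submodular function and every solvable down-closed polytope. The simplest proof of their theorem that we know of combines a recent inequality of Aggarwal and Lu (2026) for continuous functions with gradient estimation and projection-free online learning.

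We give a short proof from first principles. It keeps the sampling probabilities, the element order and the ratio $4/9$ of Aggarwal and Lu, but works with exact linear upper bounds on the set function, each computed from a single random set. An update rule with a one-step analysis then turns these bounds into a solution. The proof consists of three telescoping sums. It needs no derivatives, no projections and no theorem from online learning.
\end{abstract}

\section{Introduction}

Cuts in graphs, coverage and entropy all exhibit diminishing returns, and so a single algorithm for maximizing submodular functions can serve many purposes. Such algorithms are of two kinds. Combinatorial ones, such as the greedy and double greedy algorithms~\cite{BFNS12,NWF78}, manipulate sets and are usually designed for one type of constraint. Continuous ones solve a fractional relaxation and round the result~\cite{CCPV11,CVZ14}. Good rounding procedures are available for matroids, knapsacks and their intersections, which makes the fractional problem the central one. This paper is about how easily that problem can be solved.

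\subsection{Maximizing the Multilinear Relaxation}

Let $\cN$ be a ground set of $n$ elements. A function $f\colon 2^\cN \to \bR$ is \emph{submodular} if $f(A \cup \{u\}) - f(A) \geq f(B \cup \{u\}) - f(B)$ whenever $A \subseteq B \subseteq \cN \setminus \{u\}$. For $x \in [0,1]^\cN$, let $\RSet(x)$ be a random set that includes each element $u$ independently with probability $x_u$. The \emph{multilinear extension} of $f$ is $F(x) = \bE[f(\RSet(x))]$, and the multilinear relaxation asks to maximize $F$ over a non-empty polytope $P \subseteq [0,1]^\cN$. We assume that $P$ is \emph{solvable}, meaning that linear functions can be maximized over it in polynomial time, and \emph{down-closed}, meaning that $0 \leq y \leq x \in P$ implies $y \in P$. The benchmark is a set $OPT$ of largest value among the sets whose characteristic vectors lie in $P$.

For monotone $f$, Calinescu et al.~\cite{CCPV11} obtained the optimal ratio $1 - 1/e$. For general non-negative $f$, Feldman et al.~\cite{FNS11} obtained $1/e - o(1)$, and Ene and Nguyen~\cite{EN16} obtained $0.372$. Buchbinder and Feldman~\cite{BF16} reached $0.385$ by letting a fractional local optimum steer a two-phase continuous greedy algorithm. Their analysis solves two differential inequalities, discretizes them, and balances three bounds through a numerical program. A more involved algorithm of the same authors gives $0.401$~\cite{BF24}.

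A different method appeared in 2026. Aggarwal and Lu~\cite{AL26} obtained $4/9 - \varepsilon$ through a reduction to online linear optimization. With considerably longer arguments, Aggarwal and Du~\cite{AD26} improved this to $2\sqrt{3} - 3 - \varepsilon$, and Chen et al.~\cite{CGLSZ26} characterized the optimal ratio. That ratio is below $0.4705$~\cite{AL26}, which sharpens the bound $0.478$ of Oveis Gharan and Vondr\'ak~\cite{GV11}.

\subsection{Our Contribution}

We give a simpler proof of the main theorem of~\cite{BF16}, in the following form.

\begin{theorem} \label{thm:main}
Let $f\colon 2^\cN \to \bR_{\geq 0}$ be submodular, and let $P \subseteq [0,1]^\cN$ be a solvable down-closed polytope. A randomized polynomial time algorithm finds $y \in P$ with $\bE[F(y)] \geq 0.4 \cdot f(OPT)$. Moreover, for every integer $k \geq 1$, one can find in time polynomial in $n$ and $k$ a vector $y \in P$ that satisfies $F(y) \geq 0.385 \cdot f(OPT)$ with probability at least $1 - e^{-k}$.
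\end{theorem}

The guarantee proved in~\cite{BF16} holds in expectation, so the first statement already implies it. The second statement follows by repetition (Appendix~\ref{app:probability}). The proof allows any constant below $4/9$ in place of $0.4$. We claim no new ratio.

The closest earlier work is that of Aggarwal and Lu. Write $h(x)$ for the vector with coordinates $x_u/(1+x_u)$. For a non-negative differentiable function $F$ with diminishing returns, they construct a vector field $G$ such that
\begin{equation} \label{eq:AL}
	F(o) \leq \tfrac{9}{4} F(h(x)) + \ip{G(x)}{o - x} \qquad \text{for all } x, o \in [0,1]^\cN
\end{equation}
\cite[Lemma~4.1]{AL26}. The field averages partial derivatives along two paths that visit the coordinates in increasing order of $x_u(1 - x_u)$. To deduce Theorem~\ref{thm:main}, one builds an unbiased estimator of $G$, implements it with queries to $f$, and applies the online reduction and the online-to-batch conversion of~\cite{PA24}. The online learner in~\cite{AL26} projects onto $P$. When $P$ is only solvable, it is replaced, as noted in~\cite{AD26}, by the online Frank--Wolfe algorithm of Hazan and Kale~\cite{HK12}. The analysis of that algorithm, in turn, bounds the regret of a second, idealized learner and shows that the iterates stay close to it.

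Two observations shorten this route. The first is that \eqref{eq:AL} has an exact counterpart for sets. Call $g$ a \emph{supergradient} of $f$ at a set $R$ if the linear function with slope $g$ that agrees with $f$ at $R$ is at least $f$ on every set. Every order of the elements gives such a vector, with one marginal value in each coordinate. This step uses only submodularity. It remains to evaluate the linear function at $x$. When $R$ is drawn like $\RSet(h(x))$ and the order is that of~\cite{AL26}, the expected value is at most $\frac{9}{4}\bE[f(R)]$. This step uses only non-negativity, and does not involve $OPT$. As the upper bound is valid for every outcome of $R$, there is nothing to estimate.

The second observation concerns the polytope. We keep a feasible point $x$ and an unconstrained point $z$. The point $x$ follows $z$ by Frank--Wolfe steps, while $z$ moves along the supergradients \emph{and is also pulled back towards $x$}. Because of this pull, the whole analysis is the expansion of two squared distances, and no idealized learner is needed.

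Several ingredients are borrowed. The map $h$, the order, and the way they make the sum in Lemma~\ref{lem:value} telescope are due to Aggarwal and Lu; indeed, averaging our two lemmata of Section~\ref{sec:supergradient} recovers~\eqref{eq:AL} for multilinear extensions. The hybrid sets in Lemma~\ref{lem:supergradient} come from the analysis of double greedy~\cite{BFNS12}. Linear upper bounds on submodular functions go back to~\cite{NWF78}, and were used as supergradients in~\cite{IJB13}. Our update rule is a variant of online Frank--Wolfe, analyzed in the manner of Zinkevich~\cite{Z03}. Pairs of feasible and infeasible iterates appear in~\cite{GK22}, and a different potential for online Frank--Wolfe is given in~\cite{WGKT25}. The proof below does not invoke any result of these papers.

\section{Preliminaries}

We write $\one_S$ for the characteristic vector of $S$, and abbreviate $S \cup \{u\}$ and $S \setminus \{u\}$ to $S + u$ and $S - u$. Norms are Euclidean, and $f$ is accessed through an oracle returning $f(S)$. Recall that $h(x)_u = x_u/(1+x_u)$. Since $0 \leq h(x) \leq x$, the vector $h(x)$ belongs to $P$ whenever $x$ does.

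As in~\cite{BF16}, we first delete every element $u$ with $\one_{\{u\}} \notin P$. Such an element is outside $OPT$, and is recognized by maximizing $x_u$ over $P$. The restricted polytope is still solvable: give the deleted coordinates weight zero, optimize over $P$, and set them to zero in the answer.

Now let $M$ be the largest value of a set with at most one element. Then $f(OPT) \geq M$. Submodularity and non-negativity also give $f(S) \leq \sum_{u \in S} f(\{u\}) \leq nM$ for every non-empty $S$. If $n = 0$ or $M = 0$, the zero vector has value $f(OPT)$. Otherwise we divide $f$ by $M$, and so we may assume that
\begin{equation} \label{eq:scale}
	f(OPT) \geq 1 \qquad \text{and} \qquad 0 \leq f(S) \leq n \quad \text{for all } S \subseteq \cN \enspace.
\end{equation}

\section{Main Algorithm} \label{sec:main}

The algorithm has two components. The first is a rule for moving inside $P$ in response to a sequence of vectors $g(1), g(2), \dotsc$. Fix $\delta \in (0,1]$ such that $1/\delta$ is an integer, and let
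\[
	\eta = \delta/n^3 \enspace, \qquad \gamma = \delta^2/n^4 \enspace, \qquad T = n^8/\delta^4 \enspace.
\]
Starting from $x(1) = z(1) = 0$, the rule picks $v(t) \in P$ maximizing $\ip{z(t) - x(t)}{v(t)}$, and sets
\begin{equation} \label{eq:update}
\begin{aligned}
	x(t+1) &= (1 - \gamma) \cdot x(t) + \gamma \cdot v(t) \enspace,\\
	z(t+1) &= (1 - \gamma) \cdot z(t) + \gamma \cdot [x(t) + \eta \cdot g(t)] \enspace.
\end{aligned}
\end{equation}
By convexity, every $x(t)$ belongs to $P$.

\begin{lemma} \label{lem:update}
For all vectors $g(1), \dotsc, g(T) \in [-n,n]^\cN$ and every $o \in P$,
\[
	\frac{1}{T} \sum_{t=1}^T \ip{g(t)}{o - x(t)} \leq 14\delta \enspace.
\]
\end{lemma}
\begin{proof}
Let $\Phi(t) = \|z(t) - o\|^2 + \|z(t) - x(t)\|^2$. Fix $t$, omit it from the notation, and put $w = z - x$, $p = \eta g - w$ and $q = v - x$. The update adds $\gamma p$ to $z$ and $\gamma q$ to $x$, so
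\[
	\Phi(t+1) - \Phi(t) = 2\gamma \bigl[\ip{p}{z - o} + \ip{p - q}{w}\bigr] + \gamma^2 \bigl[\|p\|^2 + \|p - q\|^2\bigr] \enspace.
\]
Substituting $z - o = w + (x - o)$ shows that the first bracket equals
\[
	\eta \ip{g}{x - o} + \ip{w}{o - v} + 2\ip{p}{w} \enspace.
\]
Here $\ip{w}{o - v} \leq 0$ by the choice of $v$, and $2\ip{p}{w} \leq \frac{1}{2}\|p + w\|^2 = \frac{1}{2}\|\eta g\|^2 \leq \frac{1}{2}\eta^2 n^3$.

For the second bracket, note that $x + \eta g$ lies in $[-1,2]^\cN$ at all times, and hence so does $z$. Thus, the coordinates of $p = (x + \eta g) - z$ and of $p - q$ have absolute values at most $3$ and $4$, respectively, and this bracket is at most $25n$. Altogether,
\[
	\ip{g}{o - x} \leq \frac{\Phi(t) - \Phi(t+1)}{2\gamma\eta} + \frac{\eta n^3}{2} + \frac{25\gamma n}{2\eta} = \frac{\Phi(t) - \Phi(t+1)}{2\gamma\eta} + 13\delta \enspace.
\]
Average over $t$, and use $\Phi(T+1) \geq 0$ and $\Phi(1) \leq n = \delta\gamma\eta T$.
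\end{proof}

The second component supplies the vectors $g(t)$. It is described in Section~\ref{sec:supergradient}, where we prove the following guarantee.

\begin{theorem} \label{thm:supergradient}
Given $x \in [0,1]^\cN$, one can compute in polynomial time a random set $R$, distributed like $\RSet(h(x))$, and a vector $g \in [-n,n]^\cN$ such that, for every outcome,
\begin{equation} \label{eq:super}
	f(S) \leq f(R) + \ip{g}{\one_S - \one_R} \qquad \text{for all } S \subseteq \cN \enspace,
\end{equation}
and
\begin{equation} \label{eq:value}
	\bE[\ip{g}{x - \one_R}] \leq \tfrac{5}{4} \cdot \bE[f(R)] \enspace.
\end{equation}
\end{theorem}

Algorithm~\ref{alg:main} alternates between the two components. It runs in time polynomial in $n$ and $1/\delta$, and its output always belongs to $P$.

\begin{algorithm}[ht]
\caption{\textsf{Main Algorithm}($f, P, \delta$)} \label{alg:main}
\DontPrintSemicolon
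Let $x(1) \gets 0$ and $z(1) \gets 0$.\;
\For{$t = 1$ \KwTo $T$}
{
	Apply Theorem~\ref{thm:supergradient} to $x(t)$, with fresh randomness, to get $R(t)$ and $g(t)$.\;
	Compute $x(t+1)$ and $z(t+1)$ by~\eqref{eq:update}.\;
}
\Return{$y = h(x(\tau))$ for a uniformly random $\tau \in \{1, \dotsc, T\}$.}
\end{algorithm}

\begin{lemma} \label{lem:ratio}
The output of Algorithm~\ref{alg:main} satisfies $\bE[F(y)] \geq \frac{4}{9}(1 - 14\delta) \cdot f(OPT)$.
\end{lemma}
\begin{proof}
For every $t$, Inequality~\eqref{eq:super} with $S = OPT$ reads
\[
	f(OPT) \leq f(R(t)) + \ip{g(t)}{x(t) - \one_{R(t)}} + \ip{g(t)}{\one_{OPT} - x(t)} \enspace.
\]
Conditioned on $x(t)$, the first two terms on the right have total expectation at most $\frac{9}{4}F(h(x(t)))$, by~\eqref{eq:value}. The average of the last term over $t$ is at most $14\delta$ in every execution, by Lemma~\ref{lem:update}. Hence $f(OPT) \leq \frac{9}{4}\bE[F(y)] + 14\delta$, and the lemma follows since $f(OPT) \geq 1$.
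\end{proof}

Choosing $\delta = 1/140$ gives the ratio $0.4$ of Theorem~\ref{thm:main}.

\section{Random Supergradient} \label{sec:supergradient}

This section proves Theorem~\ref{thm:supergradient} using Algorithm~\ref{alg:supergradient}. One may think of this algorithm as revealing the set $R$ one element at a time. After $i$ steps, $L_i$ and $U_i$ are the smallest and largest sets that agree with what has been revealed. An element outside $R$ is assigned its marginal value with respect to the smallest set, and an element of $R$ is assigned its marginal value with respect to the largest. By~\eqref{eq:scale}, all these values lie in $[-n,n]$.

\begin{algorithm}[ht]
\caption{\textsf{Random Supergradient}($f, x$)} \label{alg:supergradient}
\DontPrintSemicolon
Name the elements $1, \dotsc, n$ so that the numbers $\mu_i = x_i(1 - x_i)$ are non-decreasing.\;
Draw $R$ like $\RSet(h(x))$.\;
For $0 \leq i \leq n$, let $L_i \gets R \cap \{1, \dotsc, i\}$ and $U_i \gets L_i \cup \{i+1, \dotsc, n\}$.\;
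\For{$i = 1$ \KwTo $n$}
{
	Let $a_i \gets f(L_{i-1} + i) - f(L_{i-1})$ and $b_i \gets f(U_{i-1}) - f(U_{i-1} - i)$.\;
	Let $g_i \gets a_i$ if $i \notin R$, and $g_i \gets b_i$ if $i \in R$.\;
}
\Return{$R$ and $g$.}
\end{algorithm}

The first lemma holds for any order and any set $R$, and relies only on submodularity.

\begin{lemma} \label{lem:supergradient}
For every $S \subseteq \cN$, $f(S) \leq f(R) + \ip{g}{\one_S - \one_R}$.
\end{lemma}
\begin{proof}
The sets $H_i = L_i \cup (S \cap \{i+1, \dotsc, n\})$ lead from $H_0 = S$ to $H_n = R$. The sets $H_{i-1}$ and $H_i$ can differ only in the element $i$, so
\[
	f(H_{i-1}) - f(H_i) = c_i \cdot (\one_S - \one_R)_i \enspace, \qquad \text{where } c_i = f(H_i + i) - f(H_i - i) \enspace.
\]
Since $L_{i-1} \subseteq H_i - i \subseteq U_{i-1} - i$, submodularity gives $a_i \geq c_i \geq b_i$. The factor $(\one_S - \one_R)_i$ is non-negative when $i \notin R$ and non-positive when $i \in R$. In both cases, replacing $c_i$ by $g_i$ cannot decrease the product. Summing over $i$ proves the lemma.
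\end{proof}

The second lemma holds for any non-negative set function, submodular or not.

\begin{lemma} \label{lem:value}
$\bE[\ip{g}{x - \one_R}] \leq \frac{5}{4} \cdot \bE[f(R)]$.
\end{lemma}
\begin{proof}
Condition on $L_{i-1}$, which determines $U_{i-1}$, $a_i$ and $b_i$. With probability $x_i/(1+x_i)$ the element $i$ is in $R$, and then $L_i = L_{i-1} + i$ and $U_i = U_{i-1}$. With probability $1/(1+x_i)$ it is not, and then $L_i = L_{i-1}$ and $U_i = U_{i-1} - i$. Therefore,
\begin{align*}
	\bE[g_i \cdot (x - \one_R)_i \mid L_{i-1}]
	&= \frac{x_i}{1+x_i} \cdot a_i - \frac{\mu_i}{1+x_i} \cdot b_i\\
	&= \bE[f(L_i) - f(L_{i-1}) + \mu_i f(U_i) - \mu_i f(U_{i-1}) \mid L_{i-1}] \enspace.
\end{align*}
Put $\mu_0 = 0$. The order of the elements and the non-negativity of $f$ give $\mu_i f(U_{i-1}) \geq \mu_{i-1} f(U_{i-1})$. After we apply this inequality and remove the conditioning, the sum over $i$ telescopes to
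\[
	\bE[\ip{g}{x - \one_R}] \leq \bE[f(L_n) - f(\varnothing) + \mu_n f(U_n)] \enspace.
\]
The lemma follows because $L_n = U_n = R$, $f(\varnothing) \geq 0$ and $\mu_n \leq 1/4$.
\end{proof}

Lemmata~\ref{lem:supergradient} and~\ref{lem:value} are Inequalities~\eqref{eq:super} and~\eqref{eq:value}, so Theorem~\ref{thm:supergradient} is proved.

\appendix
\section{The High Probability Statement of Theorem~\ref{thm:main}} \label{app:probability}

Let $y$ be the output of Algorithm~\ref{alg:main} with $\delta = 1/140$, and let $\rho = \Pr[F(y) \geq 0.39 \cdot f(OPT)]$. By~\eqref{eq:scale}, $F(y) \leq n \cdot f(OPT)$, so Lemma~\ref{lem:ratio} gives $0.4 \leq 0.39 + \rho n$. Thus $\rho \geq 1/(100n)$. Run the algorithm independently $K = 100n(k+1)$ times. Except with probability $e^{-k-1}$, some output has value at least $0.39 \cdot f(OPT)$.

To select an output, estimate each value $F(y)$ by the mean of $s$ independent samples of $f(\RSet(y))$, and return the output with the largest estimate. Hoeffding's inequality~\cite{H63} states that the mean of $s$ independent random variables with values in $[0,n]$ deviates from its expectation by more than $\varepsilon$ with probability at most $2e^{-2s\varepsilon^2/n^2}$. Take $\varepsilon = 1/400$ and $s = \lceil 80000 n^2 (k + 1 + \ln(2K)) \rceil$. Then, except with probability $e^{-k-1}$, all $K$ estimates are within $\varepsilon$ of the true values. Hence, with probability at least $1 - 2e^{-k-1} \geq 1 - e^{-k}$, the returned vector has value at least
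\[
	0.39 \cdot f(OPT) - 2\varepsilon \geq 0.385 \cdot f(OPT) \enspace,
\]
where we used $f(OPT) \geq 1$. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
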